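\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\dimH}{\operatorname{dim}_{\mathrm H}}
\newcommand{\dimB}{\operatorname{dim}_{\mathrm B}}

\title{Frame Measures and Rigidity of the Weights\\ of Overlapping Self-Similar Measures}
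\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be the self-similar measure on $\R^d$ generated by distinct maps $\rho x+b_a$ with arbitrary positive weights $p_a$ and arbitrary overlaps, and put $p_*=\max_ap_a$. We prove that if $\mu$ admits a frame measure, then its fiber entropy is $\sum_ap_a\log(p_*/p_a)$ and
\[
  \dimH\mu=\frac{\log p_*}{\log\rho}.
\]
Our main result concerns the weights themselves. Suppose also that $\mu$ is a singular measure on $\R$, or more generally that $\dimH\mu\le1$ and $\mu$ is not absolutely continuous on a line. Then $1/p_*$ is an integer and every $p_a/p_*$ is an algebraic integer. If the weights are rational, or only totally real, then they are equal and the coding map is essentially injective. For rational or transcendental $\rho$, any remaining example with unequal weights would disprove the unfair $0$--$1$ polynomial conjecture. We also show that a weighted $N$-Bernoulli convolution with $\rho\ge1/N$ admits a frame measure only when it is Lebesgue measure on an interval.
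\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a Borel probability measure $\mu$ on $\R^d$ with compact support. For $\varphi\in L^2(\mu)$, put $\wh{\varphi\mu}(\xi):=\int\varphi(x)e^{-2\pi i\xi\cdot x}\dd\mu(x)$. Following Dutkay, Han and Weber~\cite{DHW}, we call a positive Borel measure $\Gamma$ a \emph{frame measure} for $\mu$, with bounds $0<A\le B<\infty$, if
\begin{equation}\label{eq:frame}
  A\|\varphi\|_{L^2(\mu)}^2\le\int_{\R^d}|\wh{\varphi\mu}|^2\dd\Gamma
  \le B\|\varphi\|_{L^2(\mu)}^2,\qquad\forall\varphi\in L^2(\mu).
\end{equation}
When $\Gamma$ is a counting measure, this says that the corresponding exponentials form a \emph{Fourier frame}. If they form an orthonormal basis, $\mu$ is \emph{spectral}. A necessary condition for a frame measure is therefore also necessary for a Fourier frame and for spectrality.

\vspace{0.2cm}

A measure satisfying \eqref{eq:frame} has to be evenly distributed. Lai~\cite{Lai} proved that an absolutely continuous measure has a Fourier frame exactly when its density lies between two positive constants wherever it is nonzero. Dutkay and Lai~\cite{DL} compared a general measure with its translates. They deduced that a homogeneous self-affine measure without overlap can have a frame measure only if its weights are equal, and they left the overlapping case open. With overlaps allowed, equality of the weights was obtained for absolutely continuous measures on $\R$ with a tight frame measure~\cite{DL}, and by Deng and Chen~\cite{DC} for spectral measures.

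\vspace{0.2cm}

Recent work treats general frame measures and arbitrary overlaps, but assumes equal weights. Extending a one-dimensional theorem of Wang and Tang~\cite{WT1}, W.-J.~Wang~\cite[Theorem~1.1]{Wang} showed that a frame measure forces the coding map of a uniform homogeneous self-similar measure to be essentially injective, so that the dimension does not drop. Wang and Tang~\cite{WT2} then proved essential injectivity for an arbitrary common linear part. In~\cite[Section~6]{Wang} it is asked whether, for general weights, a frame measure forces the weights to be equal and the same conclusions to hold. This is the question we study.

\vspace{0.2cm}

Let $N\ge2$ and $\D:=\{0,\ldots,N-1\}$. Let $L$ be an invertible real $d\times d$ matrix of spectral radius less than one, and let $b_0,\ldots,b_{N-1}\in\R^d$ be distinct. Given a probability vector $\mathbf p=(p_a)_{a\in\D}$ with positive entries, there is a unique probability measure $\mu$ with
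\begin{equation}\label{eq:mu}
  \mu=\sum_{a\in\D}p_a(S_a)_\#\mu,\qquad S_a(x):=Lx+b_a,
\end{equation}
and its support is the attractor $K=\bigcup_aS_a(K)$; see~\cite{Hut}. We write
\[
  \nu:=\sum_{a\in\D}p_a\delta_{b_a},\qquad p_*:=\max_{a\in\D}p_a,\qquad
  H(\mathbf p):=-\sum_{a\in\D}p_a\log p_a.
\]
The measure $\mu$ is the image of $\Pp:=\mathbf p^{\otimes\N}$ under the coding map $\pi(\omega):=\sum_{j\ge1}L^{j-1}b_{\omega_j}$. Let $\Pp_x$ be the conditional law of $\omega$ given $\pi(\omega)=x$. We call $\pi$ \emph{essentially injective} if $\Pp_x$ is a Dirac mass for $\mu$-a.e.\ $x$. For $u\in\D^n$, let $[u]$ be its cylinder and $p_u:=p_{u_1}\cdots p_{u_n}$. The \emph{level-$n$ fiber entropy} is
\[
  R_n:=-\int_K\sum_{u\in\D^n}\Pp_x([u])\log\Pp_x([u])\dd\mu(x).
\]

Our first theorem computes these quantities for all weights.

\begin{theorem}\label{thm:entropy}
Suppose that the measure $\mu$ in \eqref{eq:mu} admits a frame measure with bounds $A,B$, and put $\kappa:=B/A$.
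\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For $\mu$-a.e.\ $x$ and every $u\in\D^n$, either $\Pp_x([u])=0$ or
\[
  \kappa^{-1}p_up_*^{-n}\le\Pp_x([u])\le\kappa\,p_up_*^{-n}.
\]
\item $R_n=n\bigl(H(\mathbf p)+\log p_*\bigr)$ for all $n\ge1$. Hence $\pi$ is essentially injective if and only if the weights are equal.
\item If $L$ is a similarity of ratio $\rho$, then $\mu$ is exact dimensional and
\[
  \dimH\mu=\dimH K=\dimB K=s:=\frac{\log p_*}{\log\rho}.
\]
Moreover, there is $c>0$ with $\mu(B(x,r))\ge cr^s$ for all $x\in K$ and $0<r\le1$.
\end{enumerate}
\end{theorem}

For equal weights this recovers the main theorems of~\cite{Wang} and~\cite{WT2}. Our main result shows that in many cases equality of the weights need not be assumed, because it follows from the existence of a frame measure.

\begin{theorem}\label{thm:main}
Let $L=\rho I$ with $0<\rho<1$. Assume that $\dimH\mu\le1$ and that $\mu$ is not absolutely continuous with respect to length on a line; for $d=1$ this means exactly that $\mu$ is singular. If $\mu$ admits a frame measure, then the following hold.
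\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $1/p_*$ is an integer, and $p_a/p_*$ is an algebraic integer for every $a\in\D$.
\item The weights are all equal to $1/N$, the map $\pi$ is essentially injective, and $\dimH\mu=\log N/(-\log\rho)$, provided that at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the field $\Q(p_0,\ldots,p_{N-1})$, which is a number field by \textup{(i)}, is totally real;
\item $\nu$ is symmetric about a point;
\item the system has no exact overlaps;
\item $N\le3$.
\end{enumerate}
\item Suppose that $\rho$ is transcendental, or is algebraic with all conjugates in the open unit disc \textup{(}for example, rational\textup{)}. Then there is a finitely supported probability measure $\nu'$ such that $\nu*\nu'$ is uniform on its support.
\end{enumerate}
\end{theorem}

In particular, the questions of~\cite{DL} and~\cite{Wang} have a positive answer for all singular measures on the line with rational weights, whatever the ratio, the digits and the overlaps.

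\begin{corollary}\label{cor:rational}
Let $d=1$, $L=\rho\in(0,1)$, and let $\mu$ be singular. If the weights are rational and not all equal, or if some weight is transcendental, then $\mu$ admits no frame measure.
\end{corollary}

\begin{remark}\label{rem:conjecture}
The \emph{unfair $0$--$1$ polynomial conjecture} asserts that if the convolution of two finitely supported probability measures on $\Z$ is uniform on its support, then so is each factor. It is open; see~\cite{Ghi,Hare,Has}. A finitely generated subgroup of $\R^d$ has a homomorphism to $\Z$ that is injective on any prescribed finite set. So, for the ratios in (iii), the conjecture implies the conclusion of (ii) with no further condition. We have not removed the conditions (a)--(d) unconditionally. Section~\ref{sec:remarks} shows that doing so by comparison of translates alone would prove the conjecture.
\end{remark}

\begin{remark}
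For $d=1$ and $\dimH\mu<1$, case (c) can also be deduced from Theorem~\ref{thm:entropy} and the recently proved exact overlaps conjecture~\cite{OAI,KK}. We do not use that result. The substance of Theorem~\ref{thm:main} lies in systems that do have exact overlaps.
\end{remark}

Theorem~\ref{thm:entropy} and its proof also settle the case in which the attractor is an interval.

\begin{corollary}\label{cor:interval}
Let $d=1$, $L=\rho\in(0,1)$, and suppose that $K$ is an interval. Then $\mu$ admits a frame measure if and only if $\rho=p_0=\cdots=p_{N-1}=1/N$.
\end{corollary}

This applies to the consecutive digits $b_a=\rho a$ whenever $1/N\le\rho<1$, and so extends the classification in~\cite{WT1,Wang} to all weights.

\vspace{0.2cm}

The proof has three steps. We first write $\mu=fm$, where $m$ is invariant under the translations generated by the digits and $f$ is bounded above and below where it is positive. Next we count the gaps of $K$ to show that $f$ is constant on its positivity set near an extreme point of $K$. This gives an exact identity $\theta*f=\1_E$ with $\theta$ finitely supported, which forces $f$ to take finitely many values. Finally we apply field embeddings and valuations to these values.

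\vspace{0.2cm}

Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:invariant} constructs $m$ and proves Theorem~\ref{thm:entropy} and Corollary~\ref{cor:interval}. The convolution identity is obtained in Section~\ref{sec:gaps}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:arithmetic}. Section~\ref{sec:remarks} discusses the cases not covered.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Standard Results}

For $u\in\D^n$, write $|u|:=n$, $S_u:=S_{u_1}\circ\cdots\circ S_{u_n}$ and $t_u:=S_u(0)$. We call $S_u(K)$ a \emph{piece of level $n$}. An \emph{exact overlap} is an equality $S_u=S_v$ with $u\ne v$. The left shift on $\D^\N$ is denoted by $\sigma$. We use the normalized weights
\[
  c_a:=p_a/p_*\in(0,1],\qquad c_u:=p_up_*^{-|u|}.
\]
Let $G$ be the countable subgroup of $\R^d$ generated by the vectors $L^j(b_a-b_{a'})$ with $j\in\Z$ and $a,a'\in\D$. Then $LG=G$, and almost every linear functional on $\R^d$ is injective on $G$. Moving the origin to the fixed point of $S_0$ translates $\mu$ and does not change $G$. Whichever labelling of the digits is in use, we therefore assume that $b_0=0$. Then $t_u\in G$ for every word $u$.

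Since the first $n$ symbols are independent of the remaining ones,
\begin{equation}\label{eq:posterior}
  \Pp_x([u])=\frac{\dd\,(p_u(S_u)_\#\mu)}{\dd\mu}(x)\qquad\text{for $\mu$-a.e.\ }x.
\end{equation}
If $L$ is a similarity of ratio $\rho$, the theorem of Feng and Hu~\cite[Theorem~2.8]{FH}, applied to $\Pp$, says that $\mu$ is exact dimensional and
\begin{equation}\label{eq:FH}
  \dimH\mu=\frac{H(\mathbf p)-R_1}{-\log\rho}.
\end{equation}
If $K$ lies on a line, then $\mu$ is either singular or absolutely continuous with respect to length on that line, since both parts of its Lebesgue decomposition satisfy \eqref{eq:mu}.

We need three facts about a compact set $K\subset\R^d$; see~\cite[Chapters~6, 9, 15, 18]{Mat}.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item If $\mu(B(x,r))\ge cr$ for all $x\in K$ and $0<r\le1$, then $\cH^1|_K\le C\mu$ for some $C$.
\item If $\dimH K\le1$, then $\dimH\ell(K)=\dimH K$ for almost every linear functional $\ell$.
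\item If $\cH^1(K)<\infty$ and $K$ meets every $C^1$ arc in an $\cH^1$-null set, then $\ell(K)$ is Lebesgue null for almost every linear functional $\ell$.
\end{enumerate}

\subsection{Comparison of Translates}

From now on $\Gamma$ is a frame measure for $\mu$ with bounds $A,B$, and $\kappa=B/A$. Put $\mu_t:=\delta_t*\mu$. The next lemma is a form of the comparison principle of Dutkay and Lai~\cite[Theorem~2.2]{DL}. It is the only place where $\Gamma$ is used.

\begin{lemma}\label{lem:translate}
Let $t,t'\in\R^d$, and let $g,h$ be the densities of $\mu_t,\mu_{t'}$ with respect to a finite measure $\eta$. Then $h\le\kappa g$ holds $\eta$-a.e.\ on $\{g>0\}$.
\end{lemma}

\begin{proof}
Translation does not change the modulus of a Fourier transform, so $\Gamma$ is a frame measure for $\mu_t$ and $\mu_{t'}$ with bounds $A,B$. Put $E:=\{h>\kappa g>0\}$ and $\zeta:=\1_E\mu_t=(\1_Eg/h)\mu_{t'}$. Then
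\[
  A\mu_t(E)\le\int|\wh\zeta|^2\dd\Gamma\le B\int_E(g/h)^2\dd\mu_{t'}=B\int_E(g/h)\dd\mu_t.
\]
Since $g/h<A/B$ on $E$, this forces $\mu_t(E)=0$. As $g>0$ on $E$, we get $\eta(E)=0$.
\end{proof}

\section{The Invariant Measure and the Entropy Formula}\label{sec:invariant}

\subsection{Construction of the Invariant Measure}

The following proposition supplies a measure that plays the role of Lebesgue measure even when $\mu$ is singular. The use of an extreme piece at the end of the proof follows~\cite{DL,Wang,WT2}.

\begin{proposition}\label{prop:m}
There are a $\sigma$-finite Borel measure $m$ on $\R^d$ and a Borel function $f$, vanishing outside $K$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $m$ is invariant under translations by $G$, and $m(LE)=p_*m(E)$ for all Borel sets $E$.
\item $\mu=fm$, the values of $f$ lie in $\{0\}\cup[\kappa^{-1},1]$, and for every $n\ge1$,
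\begin{equation}\label{eq:refine}
  f=\sum_{|u|=n}c_u\,f\circ S_u^{-1}\qquad m\text{-a.e.}
\end{equation}
\item If $L=\rho I$ and $\ell$ is a linear functional injective on $G$, then the two digits at which $\ell(b_a)$ is smallest and largest both have weight $p_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta$ be a convex combination of all the $\mu_t$, $t\in G$, with positive coefficients, and put $g_t:=\dd\mu_t/\dd\eta$. By Lemma~\ref{lem:translate}, at $\eta$-a.e.\ point any two nonzero values $g_t(x)$ differ by a factor of at most $\kappa$. Hence $g^*:=\sup_{t\in G}g_t$ is finite and positive almost everywhere. Define
\[
  m:=g^*\eta,\qquad f:=g_0/g^*.
\]
Then $\mu=fm$. After a change on a null set, $f$ vanishes outside $K$ and has values in $\{0\}\cup[\kappa^{-1},1]$. The measure $m$ is the smallest measure that dominates every $\mu_t$, $t\in G$. It is therefore $G$-invariant.

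Since $LG=G$, the measure $L_\#m$ is $G$-invariant and is the smallest measure dominating all $G$-translates of $L_\#\mu$. Now \eqref{eq:mu} gives $p_0L_\#m\le m\le L_\#m$. The density $J:=\dd m/\dd L_\#m$ is $G$-invariant almost everywhere. As $G$ is countable, we may take it to be $G$-invariant everywhere. Changing finitely many symbols of $\omega$ changes $\pi(\omega)$ by an element of $G$. By Kolmogorov's zero--one law, $J\circ\pi$ is almost surely a constant $\gamma>0$. Thus $J=\gamma$ almost everywhere for $\mu$, hence for each $\mu_t$ with $t\in G$, and hence for $m$. This means that $m(LE)=\gamma m(E)$. Iterating \eqref{eq:mu}, we obtain
\begin{equation}\label{eq:gamma}
  f=\sum_{|u|=n}\gamma^{-n}p_u\,f\circ S_u^{-1}\qquad m\text{-a.e.}
\end{equation}

It remains to identify $\gamma$. Each term of \eqref{eq:gamma} is at most $1$, so $p_u\le\kappa\gamma^n$ for all $u\in\D^n$. Hence $p_*\le\gamma$.

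For the reverse inequality, let $\ell$ be a linear functional injective on $G$. For each $j$ the numbers $\ell(L^{j-1}b_a)$, $a\in\D$, are distinct. So exactly one word $u\in\D^n$ minimizes $\ell(t_u)$. The open half-space
\[
  \Bigl\{x:\ell(x)<\min_{v\in\D^n\setminus\{u\}}\min\ell(S_v(K))\Bigr\}
\]
meets $S_u(K)$, and so has positive $(S_u)_\#\mu$-measure. It meets no other piece of level $n$. Thus, on a set of positive $m$-measure, the term of $u$ is the only nonzero term in \eqref{eq:gamma}. This gives $p_u\ge\kappa^{-1}\gamma^n$, and letting $n\to\infty$ yields $\gamma\le p_*$. We have proved (i) and (ii).

If $L=\rho I$, the minimizing word is $a\cdots a$, where $a$ minimizes $\ell(b_a)$. Then $p_a^n\ge\kappa^{-1}p_*^n$ for all $n$, so $p_a=p_*$. Applying this also to $-\ell$ proves (iii).
\end{proof}

Note that the maps $S_a^{\pm1}$ and the translations by $G$ preserve $m$-null sets.

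\subsection{Proof of Theorem \ref{thm:entropy}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:entropy}]
By \eqref{eq:posterior} and Proposition~\ref{prop:m},
\[
  \Pp_x([u])=c_u\,\frac{f(S_u^{-1}x)}{f(x)}\qquad\text{for $\mu$-a.e.\ }x.
\]
This proves (i). It also gives
\[
  R_n=\int\bigl(-\log c_{\omega_1\cdots\omega_n}-\log f(\pi(\sigma^n\omega))+\log f(\pi(\omega))\bigr)\dd\Pp(\omega).
\]
The last two terms are essentially bounded, and their integrals cancel by shift invariance. Hence $R_n=-n\sum_ap_a\log c_a=n(H(\mathbf p)+\log p_*)$. This vanishes exactly when every $c_a$ equals $1$. On the other hand, all the $R_n$ vanish exactly when almost every $\Pp_x$ is carried by one cylinder of each level, that is, when it is a Dirac mass. This proves (ii).

For (iii), formula \eqref{eq:FH} gives exact dimensionality and $\dimH\mu=s$. Put $K_0:=\{f>0\}$, so that $m(K_0)\ge1$. By \eqref{eq:refine}, $f$ is positive almost everywhere on $S_u(K_0)$. For $u\in\D^n$ we therefore have
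\[
  \mu(S_u(K))\ge\kappa^{-1}m(S_u(K_0))\ge\kappa^{-1}p_*^n=\kappa^{-1}\rho^{ns}.
\]
A ball $B(x,r)$ with $x\in K$ and $r\le1$ contains a piece with $\rho^n$ comparable to $r$. This gives the lower bound on $\mu(B(x,r))$, which in turn bounds the upper box dimension of $K$ by $s$. Since $\dimH K\ge\dimH\mu=s$, the proof is complete.
\end{proof}

\subsection{Interval Attractors}

\begin{proof}[\bf Proof of Corollary~\ref{cor:interval}]
If $\rho=p_a=1/N$ for all $a$, the first-level pieces tile $K$. Then $\mu$ is normalized Lebesgue measure on $K$, which is spectral.

Conversely, suppose that $\mu$ has a frame measure. Theorem~\ref{thm:entropy}(iii) gives $p_*=\rho$. By (F1), Lebesgue measure on $K$ is absolutely continuous with respect to $\mu$. Thus $\mu$ is not singular, so it is absolutely continuous, and so is $m$. The density of $m$ is invariant under the dense group $G$, hence constant. It follows that $\kappa^{-1}\le f\le1$ Lebesgue almost everywhere on $K$. Label the digits in increasing order, so that $c_0=c_{N-1}=1$ by Proposition~\ref{prop:m}(iii).

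We claim that if $c_a=1$, then $S_a(K)$ shares no interior point with any other $S_{a'}(K)$. Otherwise, as the two intervals have the same length, their intersection contains $S_aS_e^k(K)$ for some $e\in\{0,N-1\}$ and some $k$. Then \eqref{eq:refine} gives
\[
  f(S_aS_e^kx)\ge f(S_e^kx)+c_{a'}/\kappa\ge f(x)+c_{a'}/\kappa\qquad\text{for a.e.\ }x\in K.
\]
Taking essential suprema gives a contradiction, and the claim follows. In particular, $f\circ S_0=f$ a.e.\ on $K$.

Now suppose that $c_a=1$ and $a<N-1$. By the claim, a short initial segment of $S_{a+1}(K)$ shares no interior point with any other first-level piece. For large $k$ we thus have $f(S_{a+1}S_0^kx)=c_{a+1}f(x)$ for a.e.\ $x\in K$. Taking essential infima over $K$ gives $c_{a+1}\ge1$. By induction all the weights are equal, and $\rho=p_*=1/N$.
\end{proof}

\section{Gap Endpoints and a Convolution Identity}\label{sec:gaps}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:main}. Thus $L=\rho I$ and $p_*=\rho^s$ with $0<s\le1$.

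\subsection{Choice of a Direction}

We first choose a direction in which $K$ has many gaps. For $d=1$ one may take $\ell(x)=x$.

\begin{lemma}\label{lem:direction}
There is a linear functional $\ell$, injective on $G$, such that $\ell(K)$ is Lebesgue null and $\dimH\ell(K)=s$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:entropy}(iii) and (F2), almost every $\ell$ is injective on $G$ and satisfies $\dimH\ell(K)=s$. This suffices when $s<1$. Let $s=1$. Then $\cH^1|_K\le C\mu$ by (F1). If $K$ lies on a line, $\mu$ is singular with respect to length, so $\cH^1(K)=0$ and every $\ell(K)$ is null.

Suppose that $K$ does not lie on a line. By (F3) it is enough to show that $\cH^1(K\cap\Sigma)=0$ for every compact $C^1$ arc $\Sigma$. Assume the contrary. The restriction of $\mu$ to the complement of $\Sigma$ is singular with respect to $\cH^1|_\Sigma$. By differentiation of measures, some $x\in K\cap\Sigma$ satisfies $\mu(B(x,2r)\setminus\Sigma)=o(r)$ as $r\to0$. The lower bound in Theorem~\ref{thm:entropy}(iii) then shows that $K\cap B(x,r)$ lies within distance $o(r)$ of $\Sigma$, and hence of the tangent line at $x$. But $K\cap B(x,r)$ contains a homothetic copy of $K$ with ratio comparable to $r$. Letting $r\to0$, we find that $K$ lies on a line, a contradiction.
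\end{proof}

Fix such an $\ell$, and label the digits so that $b_0=0$ and $0<\ell(b_1)<\cdots<\ell(b_{N-1})$. Put
\[
  \varepsilon:=\ell(b_1),\qquad w:=\max\ell(K).
\]
Then $c_0=c_{N-1}=1$ and $\ell(K)\subset[0,w]$. The origin is the only point of $K$ at which $\ell$ vanishes, and $S_0(K)$ is the only first-level piece that meets $\{\ell<\varepsilon\}$.

\subsection{Gap Endpoints}

For $n\ge0$ define
\[
  Y_n:=\{y\in K:\ \ell(K)\cap(\ell(y)-\rho^n,\ell(y))=\varnothing\},\qquad Y:=\bigcup_{n\ge0}Y_n.
\]
Thus $\ell(Y_n)$ consists of $0$ and the right endpoints of the gaps of $\ell(K)$ of length at least $\rho^n$. Since $S_u(K)\subset K$,
\begin{equation}\label{eq:descend}
  y\in Y_{n+k}\cap S_u(K),\quad|u|=k\quad\Longrightarrow\quad S_u^{-1}y\in Y_n.
\end{equation}

Let $y\in Y_n\cap S_u(K)$, where $\rho^{|u|}w<\rho^n$. Then $t_u\in K$ and $\ell(y)-\rho^n<\ell(t_u)\le\ell(y)$. Hence $\ell(t_u)=\ell(y)$, and so $y=t_u$. It follows that $Y\subset G$, that $\ell$ is injective on $Y$, and that each $Y_n$ is finite. It also follows that $y\in S_{ua}(K)$ exactly when $a=0$. As $c_0=1$, the number
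\[
  q(y):=\sum_{|u|=k,\ y\in S_u(K)}c_u
\]
does not depend on $k$ once $\rho^kw<\rho^n$. Splitting long words after $k$ letters gives, for every $k\ge1$,
\begin{equation}\label{eq:q}
  q(y)=\sum_{|u|=k,\ y\in S_u(K)}c_u\,q(S_u^{-1}y),\qquad y\in Y.
\end{equation}

\begin{lemma}\label{lem:q}
For every $y\in Y$ we have $\kappa^{-1}\le q(y)\le\kappa$. If $\ell(y)<\varepsilon$, then $q(y)=1$.
\end{lemma}

\begin{proof}
Let $z\in Y$ and let $k$ be large. Any point of $K$ with the same $\ell$-value as $z$ belongs to $Y$, and so equals $z$. Hence, for each $u\in\D^k$, either $S_u(x)=z+\rho^kx$ for all $x$, or the compact set $\ell(S_u(K))$ avoids $\ell(z)$. By \eqref{eq:refine},
\[
  f(z+\rho^kx)=q(z)f(x)\qquad\text{for $m$-a.e.\ $x$ near }0.
\]
Every neighborhood of $0$ has positive $\mu$-measure, so $\kappa^{-1}\le q(z)\le\kappa$.

Now let $y\in Y$ with $\ell(y)<\varepsilon$. Since only $S_0(K)$ meets $\{\ell<\varepsilon\}$, we have $\rho^jy\in Y$ and $q(\rho^jy)=q(y)$ for all $j\ge0$. Take $z$ and $k$ as above and $j$ large. By the description of the level-$k$ pieces near $z$, the point $z+\rho^{k+j}y$ belongs to $Y$, and \eqref{eq:q} gives
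\[
  q(z+\rho^{k+j}y)=q(z)q(y).
\]
So every positive power of $q(y)$ is a value of $q$. These values lie in $[\kappa^{-1},\kappa]$, and therefore $q(y)=1$.
\end{proof}

Define the finite measures
\[
  \alpha_n:=p_*^n\sum_{y\in Y_n}q(y)\delta_y,\qquad\beta_n:=p_*^n\sum_{y\in Y_n}\delta_y,
\]
and let $Z_n>0$ be the total mass of $\alpha_n$. By \eqref{eq:descend} and \eqref{eq:q}, $\alpha_{n+k}$ is the restriction of $\sum_{|u|=k}p_u(S_u)_\#\alpha_n$ to $Y_{n+k}$. Consequently,
\begin{equation}\label{eq:loss}
  Z_n-Z_{n+k}=\sum_{|u|=k}p_u\,\alpha_n\bigl(\{y:S_uy\notin Y_{n+k}\}\bigr)\ge0.
\end{equation}
We say that $y$ is \emph{$k$-stable in $Y_n$} if $y\in Y_n$ and $S_uy\in Y_{n+k}$ for every $u\in\D^k$. The next lemma rests on the classical relation between the dimension of a null set and the lengths of its gaps~\cite{BT}.

\begin{lemma}\label{lem:stable}
For every $k\ge1$ we have $\sup_nZ_{n+k}/Z_n=1$. Consequently, $n$ can be chosen so that the proportion of points of $Y_n$ that are not $k$-stable is arbitrarily small.
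\end{lemma}

\begin{proof}
If the supremum is less than $1$, then $Z_n$ decays exponentially. By Lemma~\ref{lem:q}, $\#Y_n=O(\rho^{-ns'})$ for some $0<s'<s\le1$. Since $\ell(K)$ is null, the Lebesgue measure of its $\rho^n$-neighborhood is at most
\[
  2\rho^n\,\#Y_n+\sum_{j\ge n}\rho^j\,\#Y_{j+1}=O(\rho^{n(1-s')}).
\]
Here the first term accounts for the two unbounded complementary intervals and the gaps of length at least $\rho^n$, and the sum accounts for the shorter gaps. Thus $\ell(K)$ has upper box dimension at most $s'$, contrary to Lemma~\ref{lem:direction}.

By \eqref{eq:loss} and Lemma~\ref{lem:q}, the proportion of points that are not $k$-stable is at most $\kappa^2(\min_ap_a)^{-k}(1-Z_{n+k}/Z_n)$. This gives the second assertion.
\end{proof}

\subsection{The Convolution Identity}

We now transfer the equality $q=1$ from the countable set $Y$ to the density $f$.

\begin{proposition}\label{prop:constant}
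The function $f$ is $m$-a.e.\ constant on $\{f>0\}\cap\{\ell<\varepsilon\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stable}, choose $n_i$ with $Z_{n_i+i}/Z_{n_i}\to1$, and put
\[
  \bar\alpha_i:=\frac1{iZ_{n_i}}\sum_{j=0}^{i-1}\alpha_{n_i+j},\qquad
  \bar\beta_i:=\frac1{iZ_{n_i}}\sum_{j=0}^{i-1}\beta_{n_i+j}.
\]
These measures are supported in $K$, the mass of $\bar\alpha_i$ tends to $1$, and $\bar\beta_i\le\kappa\bar\alpha_i$. Along a subsequence they converge weakly to measures $\alpha$ and $\beta$.

The difference $\sum_ap_a(S_a)_\#\alpha_n-\alpha_{n+1}$ is a positive measure of mass $Z_n-Z_{n+1}$. Summing over $n_i\le n<n_i+i$ shows that $\sum_ap_a(S_a)_\#\bar\alpha_i-\bar\alpha_i$ has total variation at most $2/i$. So $\alpha$ is a probability measure satisfying \eqref{eq:mu}, and $\alpha=\mu$. Hence $\beta=hm$ with $0\le h\le\kappa f$.

Next fix $a\in\D$. On $Y_{n+1}$ the measure $p_*(S_a)_\#\beta_n$ is at most $\beta_{n+1}$. By \eqref{eq:loss}, its mass outside $Y_{n+1}$ is at most $\kappa p_a^{-1}(Z_n-Z_{n+1})$. Summing as before, we see that $p_*(S_a)_\#\bar\beta_i$ is at most $\bar\beta_i$ plus a measure of mass $O(1/i)$. Therefore
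\[
  p_*(S_a)_\#\beta\le\beta.
\]
By Proposition~\ref{prop:m}(i), the left side equals $(h\circ S_a^{-1})m$. So $h\le h\circ S_a$ holds $m$-a.e.\ for every $a$, and consequently $h\circ\pi\circ\sigma\le h\circ\pi$ almost surely. Both sides have the same finite integral, so they agree almost surely. By ergodicity of the shift, $h$ is $\mu$-a.e.\ constant.

Finally, Lemma~\ref{lem:q} shows that $\alpha_n$ and $\beta_n$ agree on the open set $\{\ell<\varepsilon\}$. So do their limits $\mu$ and $\beta$. Thus $f=h$ almost everywhere on that set.
\end{proof}

We multiply $m$ by this constant and divide $f$ by it. From now on, $f=1$ almost everywhere on $\{f>0\}\cap\{\ell<\varepsilon\}$. Proposition~\ref{prop:m}(i) and \eqref{eq:refine} remain valid, and $\{f>0\}$ still has finite measure.

Since $\ell(K)$ is compact and null, there is an interval $[e,e']\subset(0,\varepsilon)$ with $e<e'$ that is disjoint from $\ell(K)$. Fix $k\ge2$ with $\rho^{k-1}w<e'-e$. Every piece of level $k-1$ or $k$ lies either in $\{\ell<e\}$ or in $\{\ell>e'\}$. Let $W$ be the set of $u\in\D^k$ with $S_u(K)\subset\{\ell<e\}$, and define
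\[
  \theta:=\sum_{u\in W}c_u\,\delta_{\rho^{-k}t_u},\qquad
  E:=\rho^{-k}\bigl(\{f>0\}\cap\{\ell<e\}\bigr).
\]
Let $T\subset G$ be the support of $\theta$, and write $\theta(t)$ for the mass at $t$. Then $\theta(0)=1$, $\ell>0$ on $T\setminus\{0\}$, and $0<m(E)<\infty$. Membership of $W$ does not depend on the last letter, so
\begin{equation}\label{eq:factor}
  \theta=\theta'*\sum_{a\in\D}c_a\delta_{b_a/\rho}
\end{equation}
for a finitely supported positive measure $\theta'$ with $\theta'(0)=1$. In particular $b_a/\rho\in T$ for all $a$. Restricting \eqref{eq:refine} at level $k$ to $\{\ell<e\}$ and rescaling, we obtain
\begin{equation}\label{eq:identity}
  \sum_{t\in T}\theta(t)f(x-t)=\1_E(x)\qquad\text{for $m$-a.e.\ }x.
\end{equation}

\section{Arithmetic of the Weights}\label{sec:arithmetic}

The translations by $G$ and the map $x\mapsto\rho x$ generate a countable group preserving $m$-null sets. We may therefore fix a Borel set $X$ of full $m$-measure, invariant under this group, on which \eqref{eq:refine} and \eqref{eq:identity} hold at every point. All functions below are considered on $X$. We shall use \eqref{eq:refine} in the form
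\begin{equation}\label{eq:refine2}
  f(S_ax)=\sum_{a'\in\D}c_{a'}\,f\Bigl(x+\frac{b_a-b_{a'}}\rho\Bigr),\qquad x\in X,\ a\in\D.
\end{equation}
Put $\F:=\Q(c_0,\ldots,c_{N-1})$. Since $\sum_ac_a=1/p_*$, this is also the field generated by the weights.

\subsection{Integrality}

\begin{lemma}\label{lem:finite}
The function $f$ takes finitely many values on $X$, and they lie in $\Z[c_0,\ldots,c_{N-1}]$.
\end{lemma}

\begin{proof}
Rewrite \eqref{eq:identity} as
\begin{equation}\label{eq:recursion}
  f(x)=\1_E(x)-\sum_{t\in T\setminus\{0\}}\theta(t)f(x-t).
\end{equation}
Let $\delta>0$ be the minimum of $\ell$ on $T\setminus\{0\}$. We have $f=0$ on $\{\ell<0\}$. By \eqref{eq:recursion} and induction on $j$, the assertion holds on $X\cap\{\ell<j\delta\}$ for every $j$. Since $f=0$ on $\{\ell>w\}$, it holds on $X$.
\end{proof}

For a field embedding $\tau:\F\to\mathbb C$, the function $f^\tau:=\tau\circ f$ is therefore an $m$-integrable simple function. Put $\theta^\tau(t):=\tau(\theta(t))$. Applying $\tau$ to \eqref{eq:identity} gives
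\begin{equation}\label{eq:conjugate}
  \sum_{t\in T}\theta^\tau(t)f^\tau(x-t)=\1_E(x),\qquad x\in X.
\end{equation}

\begin{proposition}\label{prop:integer}
Every $c_a$ is an algebraic integer, and $1/p_*\in\Z$.
\end{proposition}

\begin{proof}
We first show that $p_*$ is rational. Integrating \eqref{eq:conjugate} shows that $\int f^\tau\dd m\ne0$ for every embedding $\tau$. Applying $\tau$ to \eqref{eq:refine} with $n=1$ and integrating, we get
\[
  \int f^\tau\dd m=p_*\sum_{a\in\D}\tau(c_a)\int f^\tau\dd m.
\]
Hence $\tau(1/p_*)=\sum_a\tau(c_a)=1/p_*$ for every $\tau$. If $z\in\F$ is irrational, some embedding of $\Q(z)$ into $\mathbb C$ moves $z$, and this embedding extends to the finitely generated field $\F$. So $1/p_*\in\Q$.

For integrality we adapt the proof of Gauss's lemma. An element of $\F$ is an algebraic integer if it lies in every valuation ring of $\F$~\cite[Corollary~5.22]{AM}. Let $v$ be any valuation of $\F$, with $v(0)=\infty$. Put $v_0:=\min_av(c_a)$, and let $a$ be the smallest index attaining this minimum. By Lemma~\ref{lem:finite}, $v\circ f$ attains a finite minimum $v_1$ on $X$. Let $X_1\subset K$ be the set where it is attained. Choose $x\in X_1$ with $\ell(x)$ so close to $\inf\ell(X_1)$ that
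\[
  x+(b_a-b_{a'})/\rho\notin X_1\qquad\text{for every }a'>a.
\]
In \eqref{eq:refine2}, the term $a'=a$ has valuation $v_0+v_1$. The terms with $a'<a$ have larger valuation by the choice of $a$, and those with $a'>a$ by the choice of $x$. Thus $v(f(S_ax))=v_0+v_1$, and minimality of $v_1$ gives $v_0\ge0$.

So every $c_a$ is an algebraic integer. Their sum $1/p_*$ is rational, hence an integer.
\end{proof}

\subsection{The Reflected Convolution}

Reflecting one factor in \eqref{eq:identity} gives the function
\[
  g(x):=\sum_{t\in T}\theta(t)f(x+t).
\]
The proof of the next lemma examines the first non-integer coefficient, as Krasner and Ranulac~\cite{KR} did for factors of $1+z+\cdots+z^{n-1}$.

\begin{lemma}\label{lem:reflect}
If $g\in\{0,1\}$ almost everywhere, then the weights are equal.
\end{lemma}

\begin{proof}
Every neighborhood of $0$ has positive $\mu$-measure. We can therefore choose $x\in X$ with $f(x)=1$, $g(x)\le1$, and
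\[
  0\le\ell(x)<|\ell(t-t')|\qquad\text{for all distinct }t,t'\in T.
\]
The term $t=0$ already contributes $1$ to $g(x)$, and all terms are nonnegative. Hence $f(x+t)=0$ for every $t\in T\setminus\{0\}$.

Suppose that some $\theta(t)$ is not an integer, and take such a $t$ with $\ell(t)$ least. Then $t\ne0$. By \eqref{eq:recursion}, $f$ is integer-valued on $X\cap\{\ell<\ell(t)\}$. Evaluate \eqref{eq:identity} at $x+t$. The term indexed by $0$ is $f(x+t)=0$. The terms indexed by $t'$ with $\ell(t')>\ell(t)$ vanish because $\ell(x+t-t')<0$. We are left with
\[
  \1_E(x+t)=\theta(t)+\sum_{t'\in T,\ 0<\ell(t')<\ell(t)}\theta(t')f(x+t-t').
\]
In the last sum $\ell(x+t-t')<\ell(t)$, so the sum is an integer. This contradicts the choice of $t$.

Thus $\theta$ is integer-valued, and by \eqref{eq:recursion} so is $f$. Since $b_a/\rho\in T$ for all $a$, at our point $x$ the identity \eqref{eq:refine2} reads
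\[
  f(S_ax)=c_a+\sum_{a'<a}c_{a'}\,f\Bigl(x+\frac{b_a-b_{a'}}\rho\Bigr).
\]
By induction on $a$, every $c_a$ is an integer. As $0<c_a\le1$, every $c_a$ equals $1$.
\end{proof}

Reversing a factor of a polynomial preserves both the sum of the coefficients and the sum of their squares. This device goes back to Ljunggren~\cite{Lj}, and it has been applied to $0$--$1$ polynomials by Filaseta~\cite{Fil}. We use its analogue under every embedding of $\F$.

\begin{lemma}\label{lem:real}
If $\F$ is totally real, then $g\in\{0,1\}$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\tau$ be an embedding of $\F$ and put $g^\tau:=\tau\circ g$. By $G$-invariance of $m$ and \eqref{eq:conjugate}, $\int g^\tau\dd m=m(E)$. Translating by $-t-t'$ in each term, we also find
\[
  \int(g^\tau)^2\dd m
  =\sum_{t,t'\in T}\theta^\tau(t)\theta^\tau(t')\int f^\tau(x-t')f^\tau(x-t)\dd m(x)
  =\int\1_E^2\dd m=m(E).
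\]
Summing over the finitely many embeddings gives
\begin{equation}\label{eq:trace}
  \int\sum_\tau\tau(g^2-g)\dd m=0.
\end{equation}

By Lemma~\ref{lem:finite} and Proposition~\ref{prop:integer}, each value $z$ of $g$ is an algebraic integer of $\F$. Suppose that $z\notin\{0,1\}$, and put $y_\tau:=\tau(z^2-z)$. Since $\tau(z)$ is real, $y_\tau\ge-1/4$. Since $z^2-z$ is a nonzero algebraic integer, $\prod_\tau|y_\tau|\ge1$. The inequality $y\ge1+\log|y|$ holds for all $y>0$. It also holds for $-1/4\le y<0$, because $1-\log4<-1/4$. Therefore $\sum_\tau y_\tau\ge[\F:\Q]>0$.

So the integrand in \eqref{eq:trace} is zero where $g\in\{0,1\}$ and positive elsewhere. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:integer}.

\smallskip
\emph{Part} (ii). By Theorem~\ref{thm:entropy}, it suffices to show that the weights are equal. Case (a) follows from Lemmas~\ref{lem:real} and~\ref{lem:reflect}.

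In case (b), $\mu$ is invariant under a point reflection $\iota(x)=x_0-x$. This reflection permutes the measures $\mu_t$, $t\in G$. Up to a constant factor, $m$ is the smallest measure dominating all of them. So $\iota$ preserves $m$, and $f\circ\iota=f$ almost everywhere. Therefore
\[
  g(\iota(x))=\sum_{t\in T}\theta(t)f(\iota(x-t))=\1_E(x)\qquad\text{for $m$-a.e.\ }x,
\]
and Lemma~\ref{lem:reflect} applies.

In case (c), fix $a\in\D$ and let $u=0\cdots0a\in W$. By Lemma~\ref{lem:stable}, there is $y\in Y$ with $S_uy\in Y$. Lemma~\ref{lem:q} gives $q(S_uy)=1$. For large $j$, the words $v\in\D^j$ that contribute to $q(S_uy)$ are those with $t_v=S_uy$. In the absence of exact overlaps there is only one such word, and it begins with $u$. Hence $1=c_v\le c_a$.

In case (d), recall that $p_0=p_{N-1}=p_*$. This settles $N=2$. For $N=3$ it gives $2<1/p_*\le3$, and so $p_*=1/3$ by (i).

\smallskip
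\emph{Part} (iii). Let $G_0$ be the group generated by the finite set $T$. We claim that $G_0$ contains only finitely many of the differences $t_u-t_v$, where $u,v$ range over all finite words. Let $V\supset G$ be the $\Q(\rho)$-span of the digits.

Suppose that $\rho$ is algebraic with all conjugates in the open unit disc. Then $V$ has finite dimension over $\Q$, and multiplication by $\rho$ has spectral radius less than one on $V\otimes_\Q\R$. In this space the points $t_u$ form a bounded set and $G_0$ is discrete, which proves the claim.

Suppose that $\rho$ is transcendental. Choose a basis of $V$ over $\Q(\rho)$ in which all the digits have coordinates in $\Z[\rho]$. The coordinates of $t_u-t_v$ are then polynomials in $\rho$ with uniformly bounded integer coefficients. The coordinates of the elements of $G_0$ involve only a fixed finite set of powers of $\rho$. The claim follows in this case too.

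Every point of $Y$ has the form $t_u$. So there is a constant $C$ such that each coset of $G_0$ contains at most $C$ points of $Y$. Let $k$ be as in the definition of $\theta$. By Lemma~\ref{lem:stable}, choose $n$ so that fewer than $\#Y_n/C$ points of $Y_n$ fail to be $k$-stable. At least $\#Y_n/C$ cosets meet $Y_n$. Hence some coset meets $Y_n$ in a nonempty set $\Lambda$ consisting only of $k$-stable points. Put
\[
  \chi:=\sum_{y\in\Lambda}q(y)\delta_y.
\]

Let $z=y+\rho^{-k}t_u$, with $y\in\Lambda$ and $u\in W$, be any atom of $\theta*\chi$. Then $\rho^kz=S_uy$ belongs to $Y_{n+k}\cap\{\ell<e\}$, so $q(\rho^kz)=1$. Suppose that $v\in\D^k$ and $\rho^kz\in S_v(K)$. Then $v\in W$, and the point $S_v^{-1}(\rho^kz)=z-\rho^{-k}t_v$ lies in $Y_n$ by \eqref{eq:descend}. It lies in the same coset as $y$, hence in $\Lambda$. Conversely, if $v\in W$ and $z-\rho^{-k}t_v\in\Lambda$, then $\rho^kz\in S_v(K)$. Now \eqref{eq:q} gives
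\[
  (\theta*\chi)(\{z\})=q(\rho^kz)=1.
\]
Thus $\theta*\chi$ is the counting measure of a finite set. Let $\nu'$ be the image of $\theta'*\chi$ under $x\mapsto\rho x$, normalized to have mass one. By \eqref{eq:factor}, $\nu*\nu'$ is uniform on its support.
\end{proof}

Corollary~\ref{cor:rational} follows from part (i), since a rational algebraic integer in $(0,1]$ equals $1$.

\section{Concluding Remarks}\label{sec:remarks}

The statement one would like is that every singular homogeneous self-similar measure on $\R$ with a frame measure has equal weights. Theorem~\ref{thm:main} falls short of this in one case. A counterexample would need at least four digits, exact overlaps, an asymmetric digit distribution, and weights $c_a/M$ in which $M$ is an integer and the $c_a$ are algebraic integers, one of which has a non-real conjugate. In particular, only countably many weight vectors are not covered.

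\vspace{0.2cm}

This case cannot be excluded by Lemma~\ref{lem:translate} alone without proving the conjecture in Remark~\ref{rem:conjecture}. Indeed, suppose that $\nu_1*\nu_2$ is uniform on a finite set $F\subset\Z$ while $\nu_1$ is not uniform. For small $\rho$, let $\nu$ be the law of $X_1+\rho X_2$, where $X_1,X_2$ are independent with laws $\nu_1,\nu_2$. The weights of $\nu$ are unequal. The associated measure is $\mu=\nu_1*\mu_F$, where $\mu_F$ is the strongly separated equal-weight measure with ratio $\rho$ and digit set $\rho F$. Now $\mu_F$ is normalized Hausdorff measure $\cH^s$ on its support, with $s<1$. So $\mu$ is singular, and its density with respect to the translation-invariant measure $\cH^s$ takes finitely many values. It therefore satisfies the conclusion of Lemma~\ref{lem:translate} for some $\kappa$. We do not claim that this measure would admit a frame measure.

\vspace{0.2cm}

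Finally, the argument of Section~\ref{sec:gaps} needs a Lebesgue null projection of $K$ with the same dimension as $K$. When $\dimH\mu>1$, or when $\mu$ is absolutely continuous on a line and $K$ is not an interval, Theorem~\ref{thm:entropy} still applies, but we make no assertion that the weights are equal.

\begin{thebibliography}{99}
\small

\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{BT} A.~S. Besicovitch and S.~J. Taylor, On the complementary intervals of a linear closed set of zero Lebesgue measure, \emph{J. London Math. Soc.} 29 (1954), 449--459.

\bibitem{DC} Q.-R. Deng and J.-B. Chen, Uniformity of spectral self-affine measures, \emph{Adv. Math.} 380 (2021), 107568.

\bibitem{DHW} D.~E. Dutkay, D. Han and E. Weber, Continuous and discrete Fourier frames for fractal measures, \emph{Trans. Amer. Math. Soc.} 366 (2014), 1213--1235.

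\bibitem{DL} D.~E. Dutkay and C.-K. Lai, Uniformity of measures with Fourier frames, \emph{Adv. Math.} 252 (2014), 684--707.

\bibitem{FH} D.-J. Feng and H. Hu, Dimension theory of iterated function systems, \emph{Comm. Pure Appl. Math.} 62 (2009), 1435--1500.

\bibitem{Fil} M. Filaseta, On the factorization of polynomials with small Euclidean norm, in \emph{Number Theory in Progress}, Vol.~1, de Gruyter, 1999, 143--163.

\bibitem{Ghi} L. Ghidelli, Progress on the unfair 0-1-polynomials conjecture using linear recurrences and numerical analysis, arXiv:2209.09843.

\bibitem{Hare} K.~G. Hare, Computational progress on the unfair 0-1 polynomial conjecture, arXiv:2307.07363.

\bibitem{Has} E. Hasanbegovi\'c, Structural results on the unfair 0-1 polynomial conjecture, arXiv:2611.14596.

\bibitem{Hut} J.~E. Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

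\bibitem{KK} S. Kittle and C. Kogler, The exact overlaps conjecture for self-similar measures on the real line, arXiv:2610.10511.

\bibitem{KR} M. Krasner and B. Ranulac, Sur une propri\'et\'e des polyn\^omes de la division du cercle, \emph{C. R. Acad. Sci. Paris} 204 (1937), 397--399.

\bibitem{Lai} C.-K. Lai, On Fourier frame of absolutely continuous measures, \emph{J. Funct. Anal.} 261 (2011), 2877--2889.

\bibitem{Lj} W. Ljunggren, On the irreducibility of certain trinomials and quadrinomials, \emph{Math. Scand.} 8 (1960), 65--70.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{OAI} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Wang} W.-J. Wang, Frame measure rigidity and fiber entropy for homogeneous self-similar measures, arXiv:2611.14002.

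\bibitem{WT1} Z. Wang and W. Tang, Entropy and frame measures for self-similar measures, arXiv:2611.09190.

\bibitem{WT2} Z. Wang and W. Tang, Entropy and frame measures for self-affine measures, arXiv:2611.20880.

\end{thebibliography}

\end{document}
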